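\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\def\A{\mathbb{A}}
\def\C{\mathbb{C}}
\def\F{\mathbb{F}}
\def\PP{\mathbb{P}}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\sQ{{}^*\mathbb{Q}}
\def\sZ{{}^*\mathbb{Z}}
\def\cO{{\mathcal O}}
\def\cW{{\mathcal W}}
\def\e{\varepsilon}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\trdeg}{trdeg}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\title{The optimal bound for sums of reciprocals\\ from an interval in a prime field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $I$ be any interval of $N$ nonzero residues modulo a prime $p$. We show that the congruence
$$
x_1^{-1}+\ldots+x_k^{-1}=x_{k+1}^{-1}+\ldots+x_{2k}^{-1},\qquad x_i\in I,
$$
has at most $(N^k+N^{2k}/p)N^{o(1)}$ solutions. This is best possible for all $k$ and $N$, and it replaces the exponent $2k^2/(k+1)$ of Bourgain and Garaev by $k$. The proof uses Vojta's height inequality, which we quote from a preprint of December 2026. Without that input we obtain the exponent $2k-2+2^{1-k}$.
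\end{abstract}

\section{Introduction}

Throughout the paper $p$ is a prime, $\F_p$ is the field with $p$ elements, $e_p(z)=e^{2\pi iz/p}$, and $k$ is a fixed positive integer. An interval in $\F_p$ is a nonempty set of consecutive residues. The notation $A<BN^{o(1)}$ means that $A\le c(\e)BN^{\e}$ for every $\e>0$, where $c(\e)$ depends only on $\e$ and on the parameters declared to be fixed.

Let $I\subset\F_p^*$ be an interval of $N$ elements, and let $J_{2k}$ count the solutions of
\begin{equation}
\label{eq:main}
x_1^{-1}+\ldots+x_k^{-1}=x_{k+1}^{-1}+\ldots+x_{2k}^{-1},\qquad x_1,\ldots,x_{2k}\in I.
\end{equation}
The diagonal solutions and the Cauchy--Schwarz inequality give
\begin{equation}
\label{eq:lower}
J_{2k}\ge\max\{N^k,\ N^{2k}/p\}.
\end{equation}
Sharpening a result of Bourgain~\cite{B}, Bourgain and Garaev~\cite[Theorem~1]{BG} proved
\begin{equation}
\label{eq:BG}
J_{2k}<\Bigl(N^{2k^2/(k+1)}+\frac{N^{2k}}{p}\Bigr)N^{o(1)}.
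\end{equation}
However large $k$ is, this saves less than $N^2$ over $N^{2k}$.

To our knowledge, upper bounds matching~\eqref{eq:lower} have been available only for long or for short intervals. Weil's bound covers $N>p^{k/(2k-1)}$. The case $k=2$, $N<p^{1/3}$ is due to Cilleruelo and Garaev~\cite{CG}, who built on an idea of Heath-Brown~\cite{HB}. The cases $k=3$, $N<p^{1/18}$ and, for general $k$, $N<p^{1/(4k^2)}$ are in~\cite{BG}. For the initial interval $[1,N]$, the range $N<p^{1/(2k-1)}$ is reached in~\cite{BG,BG2} by extending Karatsuba's method~\cite{Kar}.

Our aim is to show that~\eqref{eq:lower} gives the true size of $J_{2k}$ for every length and position of $I$. We bound the number of representations of each individual residue, and we derive that bound from a theorem on arbitrary polynomial congruences.

The arithmetic input is the height inequality conjectured by Vojta~\cite{V1,V2}, stated below as Lemma~\ref{lem:Vojta}. Its proof is given in the recent preprint~\cite[Theorem~A]{OAI}; see~\cite{Tor,Ell} for other applications of the inequality. We use it as a black box and have not verified that proof. A reader who prefers not to rely on~\cite{OAI} should read our results as consequences of Lemma~\ref{lem:Vojta}. The exception is Theorem~\ref{thm:free}, which improves~\eqref{eq:BG} for every $k\ge2$ without it.

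The idea is to lift the solutions to integer points and to consider a smallest variety $W$ that contains many of them. We apply Vojta's inequality twice to long tuples of these points. Used with an auxiliary prime, it forces $W$ to be covered by polynomial curves. Used with $p$, it shows that the congruence holds identically on a component of the reduction of $W$. Along a polynomial curve the nonconstant reciprocals vanish at infinity, so they must cancel one another.

Several of the devices are borrowed. Fibre powers were used to obtain uniform Diophantine bounds by Caporaso, Harris and Mazur~\cite{CHM}, and to obtain positivity by Viehweg~\cite{Vie}. Silverman~\cite{Sil} applied Vojta's inequality on blowups to bound common divisors, and McKinnon~\cite{McK} used it to show that rational points repel each other and so are sparse. Our construction of polynomial curves is an affine form of the argument of Miyaoka and Mori~\cite{MM}; logarithmic versions of it go back to Keel and McKernan~\cite{KM}. Theorem~\ref{thm:free} adapts the polynomial method of Lewko~\cite{Lew}.

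The results are stated in Section~2. Sections~3--5 set up the language and the tools from Diophantine and birational geometry. Sections~6 and~7 contain the main lemmas, and the theorems are deduced in Section~8.

\section{Statement of results}

\subsection{Reciprocals of intervals}

Call a solution of~\eqref{eq:main} \emph{trivial} if the terms $x_1^{-1},\ldots,x_k^{-1},-x_{k+1}^{-1},\ldots,-x_{2k}^{-1}$ can be split into $k$ pairs, each with sum zero.

\begin{theorem}
\label{thm:main}
For every interval $I\subset\F_p^*$ of $N$ elements,
$$
J_{2k}<\Bigl(N^k+\frac{N^{2k}}{p}\Bigr)N^{o(1)}.
$$
Moreover, \eqref{eq:main} has at most $(N^{k-1}+N^{2k}/p)N^{o(1)}$ nontrivial solutions.
\end{theorem}

Write $k(I^{-1})=\{x_1^{-1}+\ldots+x_k^{-1}:\ x_i\in I\}$.

\begin{corollary}
\label{cor:sumset}
We have $|k(I^{-1})|>\min\{N^k,p\}N^{-o(1)}$. If $N\to\infty$ and $N<p^{1/k-\e}$ for a fixed $\e>0$, then
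$$
|k(I^{-1})|=(1+o(1))\frac{N^k}{k!}.
$$
\end{corollary}

Theorem~\ref{thm:main} is an averaged form of the next statement.

\begin{theorem}
\label{thm:point}
Fix a positive integer $r$. Let $I_1,\ldots,I_k\subset\F_p^*$ be intervals, put $P=|I_1|\cdots|I_k|$, and let $c_1,\ldots,c_k,\lambda\in\F_p^*$. The number of solutions of
$$
c_1x_1^{-r}+\ldots+c_kx_k^{-r}=\lambda,\qquad x_i\in I_i,
$$
in which no nonempty subsum on the left vanishes is at most $(1+P/p)P^{o(1)}$.
\end{theorem}

For example, if $N<p^{1/3}$ and $\lambda\notin I^{-1}\cup\{0\}$, then $x^{-1}+y^{-1}+z^{-1}=\lambda$ has at most $N^{o(1)}$ solutions in $I$. The bound in~\cite[Theorem~2]{BG} is $N^{2/3+o(1)}$, for $N<p^{3/46}$.

The first part of Theorem~\ref{thm:main} also holds with weights, and so applies to arbitrary subsets of $I$.

\begin{theorem}
\label{thm:weights}
For any complex numbers $\alpha(x)$,
$$
\frac1p\sum_{a\in\F_p}\Bigl|\sum_{x\in I}\alpha(x)e_p(ax^{-1})\Bigr|^{2k}
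\le\Bigl(1+\frac{N^k}{p}\Bigr)N^{o(1)}\Bigl(\sum_{x\in I}|\alpha(x)|^2\Bigr)^k.
$$
\end{theorem}

The following weaker bound does not depend on Vojta's inequality. For comparison, the exponent in~\eqref{eq:BG} equals $2k-2+2/(k+1)$.

\begin{theorem}
\label{thm:free}
Let $k\ge2$ and $M=\min\{N,\,1+N^3/p\}$. Then
$$
J_{2k}<\Bigl(N^{2k-2}M^{2^{1-k}}+\frac{N^{2k}}{p}\Bigr)N^{o(1)}.
$$
\end{theorem}

\subsection{Polynomial congruences}

A \emph{polynomial curve} through a point $x\in\A^m$ is a map
$$
\varphi(\tau)=x+a_1\tau+\ldots+a_e\tau^e,
$$
where the vectors $a_j$ are not all zero. Call a zero $x$ of $F\in\F_p[X_1,\ldots,X_m]$ \emph{rigid} if there is no polynomial curve $\varphi$ through $x$, with coefficients in $\overline{\F}_p$, for which $F(\varphi(\tau))$ is the zero polynomial.

\begin{theorem}
\label{thm:general}
Let $m$ and the degree of $F$ be fixed. Let $I_1,\ldots,I_m$ be intervals in $\F_p$ and put $P=|I_1|\cdots|I_m|$. Then $F$ has at most
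$$
\Bigl(1+\frac Pp\Bigr)P^{o(1)}
$$
rigid zeros in $I_1\times\ldots\times I_m$.
\end{theorem}

\subsection{Incomplete multilinear Kloosterman sums}

\begin{theorem}
\label{thm:Kloost}
Fix positive integers $k_1,k_2$. Let $I_1,I_2\subset\F_p^*$ be intervals of $N_1,N_2$ elements, let $|\alpha_i(x)|\le1$ and let $a\in\F_p^*$. Then
\begin{multline*}
\Bigl|\sum_{x_1\in I_1}\sum_{x_2\in I_2}\alpha_1(x_1)\alpha_2(x_2)e_p(ax_1^{-1}x_2^{-1})\Bigr|\\
<\Bigl\{p\Bigl(\frac1{N_1^{k_1}}+\frac1p\Bigr)\Bigl(\frac1{N_2^{k_2}}+\frac1p\Bigr)\Bigr\}^{1/(2k_1k_2)}(N_1N_2)^{1+o(1)}.
\end{multline*}
\end{theorem}

Taking $k_1=k_2=\lceil1/\e\rceil$ saves a power of $p$ whenever $N_1,N_2>p^{\e}$, wherever the intervals lie. On fixing the other variables, the same follows for an $n$-linear sum in which two of the intervals are longer than $p^{\e}$. Earlier sufficient conditions in the bilinear case include $N_1N_2>p^{1/2+\e}$ in~\cite{B}, and $N_1>p^{1/18}$, $N_2>p^{5/12+\e}$ in~\cite[Theorem~7]{BG}.

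\section{Preliminaries}

We prove Theorem~\ref{thm:general} by examining a sequence of counterexamples, which it is convenient to treat as a single object. Fix a nonprincipal ultrafilter on the indices $\nu=1,2,\ldots$. A statement holds for \emph{almost all} $\nu$ if it holds on a member of the ultrafilter. Sequences of rational numbers, identified when they agree for almost all $\nu$, form a field $\sQ$, and the sequences of integers form a subring $\sZ$. Inequalities between sequences are meant for almost all $\nu$. Constants, including implied ones, are independent of $\nu$.

A sequence of sets $\Sigma_\nu\subset\Z^m$ defines an \emph{internal} set $\Sigma\subset\sZ^m$, and $|\Sigma|$ denotes the sequence $(|\Sigma_\nu|)$. The subset of $\Sigma$ on which a polynomial over $\sQ$ vanishes is internal, as is its complement. We use the standard saturation property: countably many internal sets have a common point if any finitely many of them do.

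An \emph{infinite prime} is a sequence $q=(q_\nu)$ of primes tending to infinity. The quotient $\sZ/q$ is then a field of characteristic zero. We also fix a sequence $P=(P_\nu)$ tending to infinity, and call an internal set \emph{large} if $|\Sigma|\ge P^\eta$ for some constant $\eta>0$. If a finite union of internal sets is large, then so is one of them.

The \emph{locus} of a tuple $z$ over a field of characteristic zero is the smallest subvariety $Z$ of affine space, defined over $\Q$, that contains $z$. Its dimension is $\trdeg\Q(z)$. If the entries of $z$ are in $\sZ$, then $z_\nu$ lies in $Z(\Q)$, and outside any given proper closed subset of $Z$, for almost all $\nu$. In particular $Z(\Q)$ is dense, so $Z$ is geometrically integral.

Let $Z$ be an affine variety over a field of characteristic zero, with smooth locus $Z^{\rm sm}$ and with closure $\overline Z$ in a product of projective spaces. A \emph{log resolution} $(X,D)$ of $Z$ consists of a smooth projective variety $X$ and a birational morphism $X\to\overline Z$, which is an isomorphism over $Z^{\rm sm}$, such that the reduced preimage $D$ of $\overline Z\setminus Z$ is a simple normal crossings divisor. One exists by Hironaka's theorem~\cite{Hir}.

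Suppose that $\pi:X'\to X$ is a birational morphism of smooth projective varieties, and that $D$ and its reduced preimage $D'$ have simple normal crossings. The logarithmic ramification formula~\cite[Chapter~11]{Iit} says that
\begin{equation}
\label{eq:ram}
K_{X'}+D'=\pi^*(K_X+D)+R,
\end{equation}
with $R$ effective and exceptional. Any two log resolutions over $\overline Z$ are dominated by a third. Hence, for $l\ge1$ and a divisor $M$ pulled back from $\overline Z$, the space $H^0(X,l(K_X+D)+M)$ is the same for all of them.

We write $h_M$ for a logarithmic Weil height attached to a divisor $M$. If $X$ is a projective variety birational to the locus of a tuple $z$ over $\sZ$, then $z_\nu$ defines a point of $X(\Q)$ for almost all $\nu$, so $h_M(z)$ makes sense. The height of an effective divisor is bounded below off its support. Therefore
\begin{equation}
\label{eq:eff}
h_M(z)\ge-O(1)\quad\text{if a positive multiple of $M$ has a nonzero section.}
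\end{equation}

\section{Height bounds}

We need Vojta's inequality only for rational points over $\Q$. In this form it is \cite[Conjecture~3.4.3]{V1}, and it is contained in~\cite[Conjecture~2.3]{V2}. For the proof we refer to~\cite[Theorem~A]{OAI}.

\begin{lemma}
\label{lem:Vojta}
Let $X$ be a smooth projective geometrically integral variety over $\Q$. Let $D$ be a reduced simple normal crossings divisor with local heights $\lambda_{D,v}$, let $A$ be ample, and let $S$ be a finite set of places containing the real one. For every $\e>0$, all $x\in X(\Q)$ outside a proper Zariski closed subset satisfy
$$
h_{K_X+D}(x)\le\sum_{v\notin S}\lambda_{D,v}(x)+\e h_A(x)+O(1).
$$
\end{lemma}

As in~\cite{Sil}, a blowup turns a coincidence modulo a prime into a gain in this inequality.

\begin{lemma}
\label{lem:gain}
Let $z$ be a tuple over $\sZ$ with $|z|\le P^{O(1)}$, let $Z$ be its locus, and let $(X,D)$ be a log resolution of $Z$. Let $\bar z$ be the reduction of $z$ modulo an infinite prime $q$. Assume that $\bar z\in Z^{\rm sm}$ and that
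$$
c=\dim Z-\trdeg\Q(\bar z)\ge2.
$$
Then
$$
h_{K_X+D}(z)+(c-1)\log q\le\log P.
$$
\end{lemma}

\begin{proof}
The locus $Y$ of $\bar z$ has codimension $c$ in $Z$. Choose an open set $U\subset Z^{\rm sm}$ such that $Y\cap U$ is nonempty and smooth, and regard $U$ as an open subset of $X\setminus D$. Blow up the closure of $Y\cap U$ in $X$ and resolve singularities. This gives $\pi:X'\to X$ and $D'$ as in~\eqref{eq:ram}, with $\pi$ equal over $U$ to the blowup of $Y\cap U$. Let $E$ be the closure of the exceptional divisor over $U$. Then $R\ge(c-1)E$.

The morphism $X'\setminus D'\to Z$ is proper. Extend all these objects to models over the ring of $S$-integers, with $S$ so large that this morphism remains proper and remains a blowup over $U$. Use the models to define the local heights outside $S$. Since $z_\nu$ is an integer point of $Z$, the valuative criterion of properness gives $\lambda_{D',v}(z_\nu)=0$ for $v\notin S$.

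For almost all $\nu$ we have $q_\nu\notin S$, and $z_\nu$ reduces modulo $q_\nu$ into $Y\cap U$. Its lift to $X'$ then reduces into $E$, so $h_E(z)\ge\log q-O(1)$. By~\eqref{eq:ram}, \eqref{eq:eff} and Lemma~\ref{lem:Vojta},
$$
h_{K_X+D}(z)+(c-1)\log q\le h_{K_{X'}+D'}(z)+O(1)\le\e h_A(z)+O(1),
$$
where $A$ is a fixed ample divisor on $X'$. The birational map from $Z$ to $X'$ is given by fixed polynomials on a dense open set, so $h_A(z)\ll\log P$. It remains to take $\e$ small.
\end{proof}

\section{Background on birational geometry}

The first result is due to Popa and Schnell~\cite[Variant~1.6]{PS}. What matters for us is that the twist does not depend on $X$.

\begin{lemma}
\label{lem:PS}
Let $f:X\to Y$ be a morphism of complex projective varieties, with $X$ smooth. Let $\Gamma$ be a $\Q$-divisor on $X$ with simple normal crossings support and coefficients in $[0,1]$, and let $l\ge1$ be an integer for which $l\Gamma$ is integral. If $L$ is a very ample line bundle on $Y$, then
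$$
f_*\cO_X\bigl(l(K_X+\Gamma)\bigr)\otimes L^{\otimes l(\dim Y+1)}
$$
is generated by its global sections.
\end{lemma}

A divisor is \emph{pseudo-effective} if its numerical class is a limit of classes of effective $\Q$-divisors. The sum of a pseudo-effective divisor and a big divisor is big. We use two further facts.

\begin{itemize}
\item[(a)] A divisor on a smooth complex projective variety that is not pseudo-effective has negative degree on the members of some covering family of irreducible curves~\cite[Theorem~0.2]{BDPP}.
\item[(b)] Let $f:C\to V$ be a morphism from a smooth projective curve of genus $g$ to a smooth projective variety of dimension $d$, in any characteristic. The scheme of morphisms that agree with $f$ at $b$ given points has dimension at least $-\deg f^*K_V+d(1-g-b)$ at $f$; see~\cite[Section~II.1]{Kol}.
\end{itemize}

\begin{lemma}
\label{lem:bend}
Let $W\subset\A^m$ be an irreducible closed subvariety over $\C$ of dimension $d\ge1$. Let $(V,\Delta)$ be a log resolution, with morphism $\pi:V\to\overline W\subset\PP^m$. If $K_V+\Delta$ is not pseudo-effective, then for some $e$ every point of $W$ lies on a polynomial curve of degree at most $e$ contained in $W$.
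\end{lemma}

\begin{proof}
Let $W[e]$ be the set of points $w$ with this property. The condition that $w+\sum_{j=1}^ea_j\tau^j$ lie in $W$ becomes a system of homogeneous equations once each coordinate of $a_j$ is written as the $j$-th power of a new unknown. The point $w$ belongs to $W[e]$ exactly when this system has a nonzero solution. Hence $W[e]$ is closed, and this holds over any algebraically closed field.

Let $A$ be the pullback to $V$ of the hyperplane at infinity, so that $A$ and $\Delta$ have the same support. Put $V^\circ=\pi^{-1}(W^{\rm sm})$. Take a covering family given by (a), let $h$ be the degree of $A$ on its members, and put $e=dh$. It suffices to show that $w\in W[e]$ whenever $w=\pi(f(c))$, where $f:C\to V$ is the normalization of a member and $f(c)\in V^\circ$, because such points are dense.

All these data are defined over a finitely generated subring of $\C$. After inverting one element, smoothness, the degrees and the other properties above persist modulo every maximal ideal. A homogeneous system that has a nonzero solution over the algebraic closure of each residue field also has one over $\C$. We may therefore work over $K=\overline{\F}_\ell$ for a prime $\ell$. Suppose that $w\notin W[e]$.

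Compose $f$ with a Frobenius morphism of large degree $Q$. The genus $g$ of the source is unchanged, and now
$$
-\deg f^*(K_V+\Delta)\ge Q,\qquad \deg f^*A=Qh.
$$
Put $b=\lfloor Q/d\rfloor-g$. As $W[e]$ is closed, we can choose distinct points $c_1,\ldots,c_b\in C$ with
$$
f(c_i)\in V^\circ,\qquad w_i=\pi(f(c_i))\notin W[e].
$$
Consider the morphisms $u:C\to V$ such that $u(c_i)=f(c_i)$ for all $i$ and $u^*\Delta\ge f^*\Delta$. The last condition is locally given by $\deg f^*\Delta$ equations. By (b), these morphisms form a scheme of dimension at least $Q+d(1-g-b)\ge1$ at $f$.

Take an irreducible curve $T$ through $f$ in this scheme, and let $u$ be the morphism over $K(T)$ given by its generic point. Comparing degrees, we get $u^*\Delta=f^*\Delta$. Thus $E=u^*A$ is supported on $f^{-1}(\Delta)$, so it is a divisor defined over $K$. It has degree $Qh$ and avoids the $c_i$. The affine coordinates of $\pi\circ u$ form a vector
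$$
\phi\in H^0(C,E)^m\otimes_KK(T).
$$
Since $u$ meets $V^\circ$, it is determined by $\phi$. So the coefficients of $\phi$ in a basis of $H^0(C,E)^m$ are not all in $K$, and one of them has a pole at some place of $K(T)$. If $s$ is a uniformizer at that place, then
$$
\phi=s^{-r}\bigl(\psi+O(s)\bigr),\qquad r\ge1,\quad 0\ne\psi\in H^0(C,E)^m.
$$

A nonzero coordinate of $\psi$ has at most $Qh$ zeros, counted with multiplicity. Hence at some $c_i$ the vector $\psi$ has order $\mu\le Qh/b$. For large $Q$ this gives $\mu\le e$. Expand $\phi$ in a local parameter $y$ at $c_i$:
$$
\phi=w_i+\sum_{j\ge1}a_jy^j,\qquad a_j\in K((s))^m.
$$
The constant term has no pole, so $\mu\ge1$. We have $\ord_sa_j\ge-r$ for all $j$, with equality for $j=\mu$. Put
$$
\rho=\max_{1\le j\le\mu}\frac{-\ord_sa_j}{j}\ge\frac r\mu.
$$
Then $\ord_sa_j+j\rho$ is nonnegative for all $j$, zero for some $j\le\mu$, and positive for $j>\mu$. Substitute $y=s^\rho\tau$ and then set $s=0$. The result is a polynomial curve of degree at most $\mu$ through $w_i$. It satisfies the equations of $W$, because $\phi$ does. Thus $w_i\in W[e]$, a contradiction.
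\end{proof}

\section{Equations with many solutions}

Let $\Sigma\subset\sZ^m$ be a large set whose points have coordinates in $[1,P]$.

\begin{lemma}
\label{lem:W}
There is a geometrically integral closed subvariety $W\subset\A^m$ over $\sQ$, of dimension $d\ge1$, with the following properties.
\begin{itemize}
\item[(i)] The set $\Sigma\cap W$ is large, and each of its large subsets is Zariski dense in $W$.
\item[(ii)] The variety $W$ is defined over $\Q(b)$, where $b$ is a tuple over $\sZ$ with $|b|\le P^{C}$ for some constant $C$.
\item[(iii)] For every $n$, each large subset of $\Sigma\cap W$ contains points $x_1,\ldots,x_n$ that generate a field of transcendence degree $nd$ over $\Q(b)$.
\end{itemize}
\end{lemma}

Points as in (iii) will be called \emph{independent}.

\begin{proof}
Among the closed subsets of $\A^m$ over $\sQ$ that meet $\Sigma$ in a large set, let $W$ be a minimal one. Then (i) holds, and $d\ge1$ because a large set is infinite. Over any extension of $\sQ$, the closure of a subset of $\Sigma$ is defined over $\sQ$. So a decomposition of $W$ into two proper closed subsets over such an extension would contradict minimality.

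The elements of $\sZ$ of size $P^{O(1)}$ form a ring that contains the coordinates of all points of $\Sigma$. Vanishing on $\Sigma\cap W$ is a system of linear conditions, defined over this ring, on the coefficients of a polynomial. Hence the ideal of $W$ has finitely many generators with coefficients in the ring. Let $b$ be the tuple of these coefficients. This gives (ii).

Suppose that $x_1,\ldots,x_{i-1}$ have been chosen. There are countably many polynomials over $\Q(b,x_1,\ldots,x_{i-1})$ that do not vanish identically on $W$. By (i), any finitely many of them are simultaneously nonzero somewhere on the given large set. By saturation, all of them are nonzero at one of its points $x_i$. This proves (iii).
\end{proof}

\begin{lemma}
\label{lem:curves}
Over an algebraic closure of $\sQ$, every point of $W$ lies on a polynomial curve contained in $W$.
\end{lemma}

\begin{proof}
View $W$ as a variety over $K_0=\Q(b)$, and embed $K_0$ in $\C$. Let $(V,\Delta)$ be a log resolution of $W$ over $K_0$, and let $A$ be the pullback of the hyperplane class of $\PP^m$. The equality $W[e]=W$ in Lemma~\ref{lem:bend} does not depend on the algebraically closed extension of $K_0$ over which it is read. So it suffices to show that $K_V+\Delta$ is not pseudo-effective. Suppose that it is.

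\medskip
{\it Step~1: an auxiliary prime.}
Let $B\subset\A^s$ be the locus of $b$, and put $\beta=\dim B$. Let $\cW\subset B\times\A^m$ be the closed subvariety whose generic fibre over $B$ is $W$. By generic smoothness there is a polynomial $g$ with integer coefficients such that $\cW_g=\cW\cap\{g\ne0\}$ is nonempty and maps smoothly into $B^{\rm sm}$.

By Lemma~\ref{lem:W}(i), at least $P^\eta$ points $x\in\Sigma\cap W$ satisfy $g(b,x)\ne0$, for some $\eta>0$. Put $Q=P^{\eta/(2m)}$. Each of the nonzero integers $g(b,x)$ has size $P^{O(1)}$, and so has $O(1)$ prime factors in $[Q,2Q]$. By averaging, some prime $q\in[Q,2Q]$ divides $g(b,x)$ for at most half of these points. Among the remaining points, one residue class modulo $q$ contains $\gg P^{\eta/2}$. Thus there is a large set $\Sigma'\subset\Sigma\cap W$ whose points are congruent to one another modulo $q$ and satisfy $q\nmid g(b,x)$.

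\medskip
{\it Step~2: an upper bound for the height.}
Let $n\ge3$. Take independent points $x_1,\ldots,x_n\in\Sigma'$, and let $Z$ be the locus of $z=(b,x_1,\ldots,x_n)$. Then $\dim Z=\beta+nd$.

The $n$-th fibre power of $\cW_g$ over $B$ is smooth over $B^{\rm sm}$ and has an integral generic fibre. It is therefore a smooth variety with generic point $z$, and it is the open subset of $Z$ on which all the $g(b,x_i)$ are nonzero. Hence the reduction $\bar z$ of $z$ modulo $q$ lies in $Z^{\rm sm}$. All the $x_i$ have the same reduction, so $\trdeg\Q(\bar z)\le\beta+d$.

Let $(X,D)$ be a log resolution of $Z$, with $\overline Z$ taken in $\PP^s\times(\PP^m)^n$. Lemma~\ref{lem:gain} applies with $c\ge(n-1)d\ge n-1$ and gives
\begin{equation}
\label{eq:up}
h_{K_X+D}(z)\le\Bigl(1-\frac{(n-2)\eta}{2m}\Bigr)\log P.
\end{equation}

\medskip
{\it Step~3: a lower bound for the height.}
Fix a rational number $\delta$ with $0<\delta<\min\{1,\eta/(4m)\}$. Since $A$ is big, so is $K_V+\Delta+\delta A$. Hence $l(K_V+\Delta+\delta A)$ has a nonzero section for some $l\ge1$ with $l\delta\in\Z$.

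Let $G$ be a general member of the linear system on $X$ pulled back from $\cO(1,\ldots,1)$ on $(\PP^m)^n$. By Bertini's theorem $D+G$ has simple normal crossings. Let $f:X\to\overline B$ be the projection. Both $V^n$ and the generic fibre of $f$, with their boundaries, are log resolutions of $W^n$. The product of $n$ copies of our section is a nonzero section on $V^n$. By the consequence of~\eqref{eq:ram} noted in Section~3, it yields a nonzero section of $l(K_X+D+\delta G)$ on the generic fibre of $f$.

Thus the sheaf $f_*\cO_X(l(K_X+D+\delta G))$ is nonzero. Let $L$ be the hyperplane class of $\overline B$. By Lemma~\ref{lem:PS}, the divisor
$$
l\bigl(K_X+D+\delta G+(\beta+1)f^*L\bigr)
$$
has a nonzero section over $\C$, and therefore over $\Q$. We have $h_G(z)\le n\log P+O(1)$ and $h_L(b)\le C\log P+O(1)$. So~\eqref{eq:eff} gives
\begin{equation}
\label{eq:down}
h_{K_X+D}(z)\ge-\bigl(\delta n+(\beta+1)C\bigr)\log P-O(1).
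\end{equation}
The constants $\eta,\delta,\beta,C$ do not depend on $n$. Since $\delta<\eta/(4m)$ and $P\to\infty$, the bounds~\eqref{eq:up} and~\eqref{eq:down} are incompatible for a sufficiently large fixed $n$.
\end{proof}

\section{Congruences}

Keep $\Sigma$ and $W$ as in Section~6. The next lemma carries a polynomial curve over to the reduction of $\Sigma$.

\begin{lemma}
\label{lem:reduce}
Suppose that $\Sigma\subset[1,N_1]\times\ldots\times[1,N_m]$, where $N_1\cdots N_m=P$. Let $p$ be an infinite prime with $P\le p^{1-\e}$ for a constant $\e>0$, and let $\kappa$ be an algebraically closed field containing $\sZ/p$. Let $T\subset\kappa^m$ be the Zariski closure of the reduction of $\Sigma\cap W$. Then $T$ contains a polynomial curve through the reduction of some point of $\Sigma$.
\end{lemma}

\begin{proof}
We first show that $\dim T\ge d$. Suppose not. The set $T$ is defined over a subfield of $\kappa$ of finite transcendence degree $\gamma$. Choose $d$ coordinates that are algebraically independent on $W$. Take $n\ge\gamma+2$ independent points of $\Sigma\cap W$, and let $z$ list the chosen coordinates of all of them. The locus of $z$ is $\A^{nd}$, while its reduction modulo $p$ has transcendence degree at most $\gamma+n(d-1)$.

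Apply Lemma~\ref{lem:gain} with $X=(\PP^1)^{nd}$, $q=p$ and $c\ge n-\gamma$. Here $K_X+D$ is the class of $\cO(-1,\ldots,-1)$, so $h_{K_X+D}(z)\ge-n\log P-O(1)$. We obtain
$$
(n-\gamma-1)\log p\le(n+1)\log P+O(1)\le(n+1)(1-\e)\log p+O(1),
$$
which is false for large $n$. Hence $\dim T\ge d$.

Let $\Omega$ be an algebraic closure of $\sQ$. By Chevalley's extension theorem, the map $\sZ\to\kappa$ extends to a valuation ring $\cO$ of $\Omega$, with kernel the maximal ideal of $\cO$. Let $W'\subset\kappa^m$ be the Zariski closure of the image of $W(\Omega)\cap\cO^m$. Any $d+1$ coordinates satisfy a nonzero polynomial relation on $W$. After division by a coefficient of least valuation, this relation reduces to a nonzero relation on $W'$. Thus $\dim W'\le d$.

Since $T\subset W'$, the two sets share an irreducible component $T_0$ of dimension $d$. By the definition of $T$, some $x\in\Sigma\cap W$ has its reduction $\bar x$ on $T_0$ and on no other component of $W'$.

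Lemma~\ref{lem:curves} gives a polynomial curve $\varphi$ through $x$ in $W$, with coefficients in $\Omega$. The value group of $\Omega$ is divisible. So we can rescale $\tau$ in such a way that all coefficients of $\varphi$ lie in $\cO^m$ and some coordinate of a nonconstant coefficient is a unit. The reduction $\bar\varphi$ is then a polynomial curve through $\bar x$. It takes values in $W'$ at all $\tau\in\Z$, and $\kappa$ has characteristic zero, so it is contained in $W'$. Being irreducible and passing through $\bar x$, it lies in $T_0\subset T$.
\end{proof}

The last lemma concerns an ordinary prime $p$ and is independent of Sections~3--6. It is a Szemer\'edi--Trotter bound for translates of a hyperbola. The case of lines is due to Lewko~\cite{Lew} and to Miao and Xie~\cite{MX}; for extensions to curves see~\cite{LQ,PC}. We give a direct proof that follows Lewko's argument.

\begin{lemma}
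\label{lem:ST}
There is an absolute constant $C_0$ with the following property. Let $I\subset\F_p^*$ be an interval of $N$ elements, let $S\subset\F_p$, and let $r\ge C_0(1+N|S|/p)$ be an integer. Let $Y$ be the set of residues with at least $r$ representations $s+w^{-1}$, where $s\in S$ and $w\in I$. Then
$$
|Y|\ll\frac{N|S|^2}{r^3}.
$$
\end{lemma}

\begin{proof}
We may assume that $Y\ne\emptyset$, so that $r\le\min\{N,|S|\}$. Put
$$
I_0=\{1,\ldots,N\},\quad U=I-I_0,\quad n=2N|S|,\quad e=\lfloor r/2\rfloor,\quad d=\lceil4n/r\rceil.
$$
Then $|S||U|\le n$ and $r\le d\le10N|S|/r$. For large $C_0$ we have $r\ge8$ and $3d<p$.

We seek $G\in\F_p[x,y,u]$, of degrees at most $d,d,e$ in the three variables, such that
$$
G\Bigl(x,\,s+\frac1{x+u_0},\,u_0\Bigr)=0\quad\text{in }\F_p(x)\qquad\text{for all }s\in S,\ u_0\in U.
$$
The left side is a Laurent polynomial in $x+u_0$ with exponents in $[-d,d]$. Since $(d+1)^2(e+1)>n(2d+1)$, a nonzero $G$ exists. Removing repeated factors, we may assume that it is squarefree.

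For $(x_0,y_0)\in I_0\times Y$, put $w=x_0+u$ and expand
$$
G\Bigl(x_0+\xi,\ y_0-\frac1w+\frac1{w+\xi},\ u\Bigr)=\sum_{j\ge0}c_j(w)\xi^j.
$$
We have $(w+\xi)^{-1}-w^{-1}=\sum_{i\ge1}(-\xi)^iw^{-i-1}$, so $c_j$ is a Laurent polynomial with exponents in $[-2j,e]$. Each representation $y_0=s+w_0^{-1}$ gives a nonzero root $w_0$ of every $c_j$. Hence $c_j=0$ for $j<r/4$.

Now work over $K=\F_p(u)$, where $G$ is still squarefree by Gauss's lemma. The substitution $y=v+1/(x+u)$ is an isomorphism of polynomial rings once $x+u$ is inverted. Therefore
$$
G=(x+u)^aG_0(v)G_1(x,v),\qquad a\in\Z,
$$
where $\deg G_0\le d$, and $G_1$ is squarefree, has degree at most $3d$, and has no nonconstant factor in $K[v]$. Since $3d<p$, the polynomials $G_1$ and $\partial G_1/\partial x$ are coprime.

The values $v_0=y_0-1/(x_0+u)$ are distinct for distinct pairs $(x_0,y_0)$, so $G_0(v_0)=0$ for at most $d$ pairs. For every other pair, $(x-x_0)^{\lceil r/4\rceil}$ divides $G_1(x,v_0)$. Then $G_1$ and $\partial G_1/\partial x$ both lie in the ideal generated by $v-v_0$ and $(x-x_0)^{\lceil r/4\rceil-1}$. Their intersection multiplicity at $(x_0,v_0)$ is thus at least $r/4-1$. B\'ezout's theorem gives
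$$
(N|Y|-d)(r/4-1)\le9d^2.
$$
As $r\le d$, we conclude that $N|Y|\ll d^2/r\ll N^2|S|^2/r^3$.
\end{proof}

\section{Proof of Theorems~\ref{thm:main}--\ref{thm:Kloost}}

\subsection{Proof of Theorem~\ref{thm:general}}

Fix $0<\e<1/2$. We claim that a box with $P\le p^{1-\e}$ points contains $O(P^\e)$ rigid zeros.

Otherwise there are primes $p_\nu$, polynomials $F_\nu$ of the given degree, and boxes with $P_\nu\le p_\nu^{1-\e}$ points that contain more than $\nu P_\nu^\e$ rigid zeros. In particular $P_\nu$ and $p_\nu$ tend to infinity. After translating the variables, we may represent these zeros by a set of integer points
$$
\Sigma_\nu\subset[1,N_{1,\nu}]\times\ldots\times[1,N_{m,\nu}],\qquad N_{1,\nu}\cdots N_{m,\nu}=P_\nu.
$$
The corresponding internal set $\Sigma$ is large. Let $\kappa$ be the ultraproduct of the fields $\overline{\F}_{p_\nu}$, which is algebraically closed. The $F_\nu$ define a polynomial $F$ over $\kappa$ that vanishes on the reduction of $\Sigma$.

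By Lemma~\ref{lem:reduce}, $F$ vanishes on a polynomial curve through the reduction of some $x\in\Sigma$. This statement consists of finitely many equations and one inequation in the coefficients of the curve. So it holds in $\overline{\F}_{p_\nu}$ for almost all $\nu$, contrary to the rigidity of $x_\nu$. The claim is proved.

Now let $P>p^{1-\e}$. A box with more than one point can be cut into two boxes, each with at least a third of its points. Repeating this, we partition the given box into at most $3P/p^{1-\e}$ boxes with at most $p^{1-\e}$ points each. The number of rigid zeros is therefore
$$
\ll\frac{P^{1+\e}}{p^{1-\e}}\le\frac{P^{1+3\e}}{p}.
$$
Since $\e$ is arbitrary, the theorem follows.

\subsection{Proof of Theorem~\ref{thm:point}}

Apply Theorem~\ref{thm:general} to the polynomial
$$
F=(X_1\cdots X_k)^r\Bigl(\lambda-\sum_{i=1}^kc_iX_i^{-r}\Bigr).
$$
It suffices to show that a solution $x$ which is not rigid has a vanishing subsum. Let $\varphi=(\varphi_1,\ldots,\varphi_k)$ be a polynomial curve through $x$ on which $F$ vanishes. No $\varphi_i$ is zero, since $\varphi_i(0)=x_i\ne0$. Hence $\sum_ic_i\varphi_i(\tau)^{-r}=\lambda$.

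Let $\mathcal J$ be the nonempty set of indices for which $\varphi_i$ is nonconstant. The rational function $\sum_{i\in\mathcal J}c_i\varphi_i(\tau)^{-r}$ is constant and vanishes at infinity, so it is zero. Setting $\tau=0$ gives $\sum_{i\in\mathcal J}c_ix_i^{-r}=0$.

\subsection{Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:sumset}}

Consider relations $\pm x_1^{-1}\pm\ldots\pm x_m^{-1}=0$, with $x_i\in I$ and given signs, in which no proper nonempty subsum vanishes. Necessarily $m\ge2$. Fixing $x_m$ and applying Theorem~\ref{thm:point}, we find that there are at most $(N+N^m/p)N^{o(1)}$ of them.

The $2k$ terms of any solution of~\eqref{eq:main} split into such relations, say of lengths $m_1,\ldots,m_s$. If the solution is nontrivial, then $s\le k-1$. There are $O(1)$ partitions of the indices, and each of them accounts for at most
$$
N^{o(1)}\prod_{i=1}^s\Bigl(N+\frac{N^{m_i}}p\Bigr)<\Bigl(N^{k-1}+\frac{N^{2k}}p\Bigr)N^{o(1)}
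$$
nontrivial solutions. There are $O(N^k)$ trivial solutions, so the theorem is proved.

The first part of the corollary follows from $|k(I^{-1})|\ge N^{2k}/J_{2k}$. For the second, note that $N^k/k!+O(N^{k-1})$ of the $k$-element subsets of $I$ contain no pair $x,-x$. Two distinct such subsets with the same sum of reciprocals give a nontrivial solution of~\eqref{eq:main}. For $N<p^{1/k-\e}$ there are $o(N^k)$ nontrivial solutions, which gives the required lower bound. The upper bound is $\binom{N+k-1}{k}$.

\subsection{Proof of Theorem~\ref{thm:weights}}

We may assume that $\alpha\ge0$ and $\sum\alpha(x)^2=1$. Put
$$
g_j(\lambda)=\sum_{\substack{x_1,\ldots,x_j\in I\\ x_1^{-1}+\ldots+x_j^{-1}=\lambda}}\alpha(x_1)\cdots\alpha(x_j).
$$
Let $g_j^\circ$ be the same sum restricted to tuples with no vanishing nonempty subsum. For $j=0$, both functions are the indicator function of $\{0\}$. The moment in the theorem equals $\|g_k\|_2^2$.

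Write $R_j=1+N^j/p$. The Cauchy--Schwarz inequality and Theorem~\ref{thm:point} give $\|g_j^\circ\|_2^2<R_jN^{o(1)}$. Removing a maximal vanishing subsum from a tuple leaves a tuple with none. Hence
$$
g_k\le g_k^\circ+\sum_{j=2}^k\binom kjg_j(0)\,g_{k-j}^\circ.
$$
Also $g_j(0)\le\|g_1\|_2\|g_{j-1}\|_2=\|g_{j-1}\|_2$. Since $R_{j-1}R_{k-j}\ll R_k$, induction on $k$ yields $\|g_k\|_2^2<R_kN^{o(1)}$.

\subsection{Proof of Theorem~\ref{thm:free}}

Let $S\subset\F_p$ be nonempty and put $R=\lceil C_0(|S|^{1/2}+N|S|/p)\rceil$. The values below $R$ of the convolution $1_S*1_{I^{-1}}$ contribute at most $RN|S|$ to its squared norm. We split the other values into dyadic ranges and apply Lemma~\ref{lem:ST}. This gives
$$
\|1_S*1_{I^{-1}}\|_2^2\ll RN|S|+\frac{N|S|^2}R\ll N|S|^{3/2}+\frac{N^2|S|^2}p.
$$
Let $S_j$ be the set of residues whose number of representations as $x_1^{-1}+\ldots+x_k^{-1}$ lies in $[2^j,2^{j+1})$. Only $O(\log2N)$ of these sets are nonempty. They satisfy $2^j|S_j|\le N^k$ and $4^j|S_j|\le J_{2k}$, whence $4^j|S_j|^{3/2}\le N^kJ_{2k}^{1/2}$. By the triangle inequality,
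\begin{equation}
\label{eq:rec}
J_{2k+2}\ll\Bigl(N^{k+1}J_{2k}^{1/2}+\frac{N^{2k+2}}p\Bigr)(\log2N)^2\qquad(k\ge1).
\end{equation}

Since $J_2=N$, we get $J_4<(N^{5/2}+N^4/p)N^{o(1)}$. The result of Cilleruelo and Garaev~\cite{CG} gives $J_4<N^{2+o(1)}(1+N^3/p)^{1/2}$; see~\cite[Section~10.2]{BG}. Together these bounds prove the case $k=2$.

If the theorem holds for $k$, then~\eqref{eq:rec} gives
$$
J_{2k+2}<\Bigl(N^{2k}M^{2^{-k}}+\frac{N^{2k+1}}{p^{1/2}}+\frac{N^{2k+2}}p\Bigr)N^{o(1)}.
$$
The middle term is at most the geometric mean of the other two. This completes the induction.

\subsection{Proof of Theorem~\ref{thm:Kloost}}

Denote the sum by $S$, and let $J_{2k}(I_i)$ be the quantity $J_{2k}$ for the interval $I_i$. Two applications of H\"older's inequality and one of the Cauchy--Schwarz inequality give, as in~\cite[Section~10.2]{BG},
$$
|S|^{2k_1k_2}\le p\,(N_1N_2)^{2k_1k_2}\,\frac{J_{2k_1}(I_1)}{N_1^{2k_1}}\cdot\frac{J_{2k_2}(I_2)}{N_2^{2k_2}}.
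$$
It remains to apply Theorem~\ref{thm:main} to both intervals.

\section{Comments}

Theorem~\ref{thm:point} allows any fixed $r$. Consequently Theorems~\ref{thm:main}, \ref{thm:weights} and~\ref{thm:Kloost} hold, with the same proofs, for $x^{-r}$ in place of $x^{-1}$. This gives the optimal form of~\cite[Proposition~1]{BG}.

The factor $P^{o(1)}$ in Theorem~\ref{thm:point} cannot be replaced by a constant. Indeed, the equation $1/x+1/y=1/n$ has one solution in positive integers $x,y\le n^2+n$ for each divisor of $n^2$. Our proof of Theorem~\ref{thm:general} is by contradiction and gives no explicit rate for the $o(1)$.

We do not obtain the asymptotic formula $J_{2k}\sim N^{2k}/p$ for all $N>p^{1/k+\e}$. It would imply cancellation in every individual sum $\sum_{x\in I}e_p(ax^{-1})$ of that length with $a\ne0$, and upper bounds that lose a factor $N^{o(1)}$ do not detect this.

\end{document}
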